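\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}
\newcommand{\p}{\mathfrak p}
\newcommand{\PP}{\mathfrak P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}

\title{The support problem for generic linear recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ be a linear recurrence over a number field whose characteristic polynomial has degree $k\geq 23$ and Galois group $S_k$. Let $v$ be any linear recurrence. We prove that if, for all $n$, every prime dividing $u_n$ divides $v_n$, then $v/u$ is a linear recurrence. In particular, two generic recurrences whose terms have the same prime divisors differ by a geometric progression. More generally, the sequence $v$ may be replaced by the multiples of a point on the product of an abelian variety and a torus, together with an arbitrary subvariety. Under GRH the results hold for every $k\geq 3$.
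\end{abstract}

\section{Introduction}

Erd\H{o}s asked whether a positive integer $a$ is determined by the sets of prime divisors of the numbers $a^n-1$. Corrales-Rodrig\'a\~nez and Schoof \cite{CS} showed that it is. The question, now called the support problem, was then solved for abelian varieties by Larsen \cite{Larsen}, and for one or several points on products of abelian varieties and tori by Perucca \cite{Per1,Per2}. These results concern the integers $n$ for which $nP$ reduces to the origin, so they are statements about orders of reductions.

The next step is to replace the origin by a hypersurface. For tori, this means replacing $a^n-1$ by a linear recurrence. If multiplicities are taken into account, the answer is the Hadamard quotient theorem of van der Poorten \cite{vdP}, strengthened by Corvaja and Zannier \cite{CZ}: when $u_n$ divides $v_n$ for all $n$, the quotient is a linear recurrence. Corvaja and Noguchi \cite{CN} deduced from \cite{CZ} an arithmetic analogue of Yamanoi's unicity theorem for holomorphic curves, and they asked for a similar conclusion when only the sets of prime divisors are compared. Under that hypothesis they obtained a weaker statement, based on work of Barsky, B\'ezivin and Schinzel \cite{BBS}.

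We solve this problem when $u$ is generic. Let $K$ be a number field. A non-zero linear recurrence $u$ over $K$ of order $k$ is called \emph{generic} if its characteristic polynomial $f$ has Galois group $S_k$ over $K$ and no quotient of two distinct roots is a root of unity. The second condition is automatic for $k\geq5$. Almost all monic integer polynomials of degree $k$ satisfy both conditions over $\mathbb Q$. An explicit example for $k\geq5$ is $X^k-X-1$, see \cite{Osada}. By GRH we mean the Riemann hypothesis for Dedekind zeta functions.

\begin{thm}\label{main}
Let $u$ be a generic linear recurrence of order $k$ over $K$. Assume that $k\geq 23$, or that $k\geq3$ and GRH holds. Let $v$ be any linear recurrence over $K$. Suppose that, for all $\p$ in a set of primes of $K$ of Dirichlet density $1$ and for all $n\geq0$,
$$u_n\equiv 0 \pmod \p\quad\Longrightarrow\quad v_n\equiv0\pmod \p\,.$$
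Then there is a linear recurrence $w$ over $K$ such that $v_n=u_nw_n$ for all $n$.
\end{thm}

This answers the analogue of the question of Erd\H{o}s:

\begin{cor}\label{unicity}
Let $u$ and $v$ be generic linear recurrences over $K$ of orders at least $23$ (at least $3$, under GRH). If $u_n$ and $v_n$ have the same prime divisors for every $n\geq 0$, then there are $c,r\in K^\times$ such that $v_n=c\,r^nu_n$ for all $n$.
\end{cor}

Theorem~\ref{main} comes from a geometric statement. Write $u_n=\sum_{i=1}^k c_i\alpha_i^n$. Let $T$ be the $K$-torus $(\Res_{E/K}\Gm)/\Gm$, where $E=K[X]/(f)$. Its points over $\bar K$ are the $(z_1:\dots:z_k)$ with all $z_i\neq0$. The point $\alpha=(\alpha_1:\dots:\alpha_k)$ and the divisor
$$D:\quad F(z)=0\,,\qquad\text{where } F(z)=c_1z_1+\dots+c_kz_k\,,$$
are defined over $K$.

\begin{thm}\label{geom}
Let $u$ be as in Theorem~\ref{main}. Let $G$ be the product of an abelian variety and a torus over $K$, let $Q\in G(K)$, and let $Z$ be a closed subset of $G$ defined over $K$. Suppose that, for all $\p$ in a set of Dirichlet density $1$ and for all $n\geq0$,
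$$u_n\equiv0\pmod\p\quad\Longrightarrow\quad (nQ\bmod \p)\in (Z\bmod\p)\,.$$
Then the Zariski closure $\mathbf H$ of the group generated by $(\alpha,Q)$ in $T\times G$ satisfies
$$\mathbf H\cap(D\times G)\subseteq T\times Z\,.$$
\end{thm}

The converse is clear, so this describes all triples $(G,Q,Z)$ that satisfy the condition. For instance, if $G$ is an abelian variety and $\Z Q$ is dense, then $\mathbf H=T\times G$ and the only possibility is $Z=G$.

The main point of the proof is that the zeros of $u$ modulo primes are Zariski dense in $D$ (Proposition~\ref{dense}). Modulo a prime with Frobenius $\sigma$, the cyclic group generated by $\alpha$ contains the reduction of the $\Z[\sigma]$-module generated by $\alpha$, which has many points of small height. We take $\sigma$ with cycles of lengths $2,5,7,9$, whence the number $23$. The three long cycles produce zeros of $u$, and the transposition keeps them off any given proper subvariety of $D$.

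Non-split primes were used to find prime divisors of recurrences by Roskam \cite{Roskam} and by J\"arviniemi \cite{Jar}. The latter proved under GRH that a positive proportion of the primes divide some term of a generic recurrence, which corresponds to the case $v=1$. The conditional part of our results adapts his argument. Lemma~\ref{kummer} uses Kummer theory in the manner of \cite{CS,Larsen,Pink,Per2}, and counting primes by heights as in Lemma~\ref{height} is a classical device, see \cite{Matthews}.

We do not settle the problem for all recurrences. The orders $3\leq k\leq22$ remain conditional, and the method says nothing when all the roots lie in $K$, as for $u_n=3^n+2^n+1$.

\section{Preliminaries}

The roots of all recurrences are non-zero. When reducing points and varieties we fix models and discard finitely many primes. An inclusion between closed subsets which holds in characteristic zero then holds for the reductions.

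Let $L/K$ be a finite Galois extension and let $\sigma\in\Gal(L/K)$. We write $\mathcal P(L,\sigma)$ for the set of primes $\PP$ of $L$ which are unramified over $K$ and have Frobenius $\sigma$. We write $\p$ for the prime of $K$ below $\PP$, and $q$ for the norm of $\p$. By Chebotarev's theorem these $\p$ have positive density. A property holds for \emph{almost all} $\PP\in\mathcal P(L,\sigma)$ if the primes of $K$ below the exceptions have natural density zero.

For $\gamma\in L^\times$ and $P=\sum a_jX^j\in\Z[X]$, set $\gamma^P=\prod_j\sigma^j(\gamma)^{a_j}$. If $\gamma$ is a unit at $\PP\in\mathcal P(L,\sigma)$, then
\begin{equation}\label{frob}
\gamma^P\equiv\gamma^{P(q)}\pmod\PP\,.
\end{equation}

A $K$-valued sequence $u_n=\sum_{i=1}^kc_i\alpha_i^n$ is called \emph{independent} of order $k$ if the $c_i$ are non-zero and the numbers $\alpha_i/\alpha_k$ for $i<k$ are multiplicatively independent. The Galois group permutes the pairs $(c_i,\alpha_i)$. We define $T,\alpha,F,D$ as in the Introduction. The powers of $\alpha$ are dense in $T$. The restriction of $u$ to an arithmetic progression is again independent, with the same Galois action on the indexes.

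\begin{lem}\label{generic}
A generic recurrence is independent.
\end{lem}
\begin{proof}
The vectors $(e_i)\in\Z^k$ with $\sum e_i=0$ and $\prod\alpha_i^{e_i}=1$ span an $S_k$-stable subspace of the standard representation over $\mathbb Q$. This subspace does not contain $(1,-1,0,\dots,0)$. Since the representation is irreducible, the subspace is zero.
\end{proof}

\begin{lem}\label{height}
Let $L$ be a number field. A non-zero element of $L$ of logarithmic height at most $h$ has positive valuation at $O(h)$ primes. If $\gamma\in L^\times$ is not a root of unity, then it has order less than $A$ modulo at most $O(A^2)$ primes.
\end{lem}
\begin{proof}
Each such prime contributes at least $(\log2)/[L:\mathbb Q]$ to the height of the inverse of the element. For the second assertion, apply the first to $\gamma^a-1$ for $0<a<A$.
\end{proof}

The next Lemma places a torsion point among the multiples of a given point, while preserving an arbitrary Frobenius condition. We use the following theorem of Ribet and Bertrand \cite[Theorem 1]{Bertrand}. Let $H$ be the product of an abelian variety and a torus over a number field $L$, and let $R\in H(L)$ generate a dense subgroup. Then there is $c\geq1$ such that, for every $n$, the group of translations by which $\Gal(\bar L/L(H[n]))$ acts on the $n$-th division points of $R$ contains $cH[n]$.

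\begin{lem}\label{kummer}
Let $H$ be the product of an abelian variety and a torus over $K$, and let $R\in H(K)$ generate a dense subgroup. Let $S$ be a connected $K$-algebraic subgroup of $H$, and let $Y$ be a proper closed subset of $S_{\bar K}$. Let $L/K$ be finite Galois and let $\sigma\in\Gal(L/K)$. Then there exist a finite Galois extension $L'/K$ containing $L$, an extension $\sigma'$ of $\sigma$ to $L'$, and a point $t\in S(L')\setminus Y$ with the following property: for all but finitely many $\PP\in\mathcal P(L',\sigma')$, the reduction of $t$ is a multiple of the reduction of $R$.
\end{lem}
\begin{proof}
We may assume that $d=\dim S$ is positive. Choose a place of $\bar K$ at which $H$, $S$ and $R$ have good reduction, together with a Frobenius element $\tau\in\Gal(\bar K/K)$ at this place which restricts to $\sigma$. Let $\F_{q_0}$ be the residue field of $K$ at this place, and $p$ its characteristic. Replacing $R$ by a multiple, we may assume that $R$ reduces to $0$. Let $c$ be as above.

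Reduction is a $\tau$-equivariant bijection on the torsion of order prime to $p$. On the $p$-primary torsion of $S(\bar\F_{q_0})$, the Frobenius acts through $\GL_r(\Z_p)$ for some $r\geq0$. Let $j$ tend to infinity with $j\equiv1$ modulo $[L:K]\cdot p\cdot|\GL_r(\F_p)|$. Then $S(\F_{q_0^j})$ has the same $p$-primary part as $S(\F_{q_0})$, so it has $\gg q_0^{jd}$ points of order prime to $p$. The reduction of $\{s\in S: cs\in Y\}$ contains only $O(q_0^{j(d-1)})$ of them. Hence we can fix $j$ and a torsion point $t_0\in S(\bar K)$ of order prime to $p$ such that
$$\tau^jt_0=t_0\qquad\text{and}\qquad t:=ct_0\notin Y\,.$$

Let $\Lambda$ be the finite group of torsion points of $H$ which have order prime to $p$ and are fixed by $\tau^j$, and let $e=|\Lambda|$. There is a unique $e$-th division point $R_e$ of $R$ which reduces to $0$, and $\tau$ fixes it. Choose $t_1\in H[e^2]$ with $et_1=t_0$, and put $s=\tau^jt_1-t_1\in H[e]$. We have $H[e]=eH[e^2]$, so the theorem quoted above, with $n=e^2$, gives $\kappa\in\Gal(\bar K/L(H[e^2]))$ such that $\kappa R_e=R_e+cs$. Let $L'=L(H[e^2],R_e)$, and let $\sigma'$ be the restriction of $\kappa\tau^j$. Then $\sigma'$ extends $\sigma$ and fixes $R_e-ct_1$.

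Let $\PP\in\mathcal P(L',\sigma')$ be a prime of good reduction not dividing $e$. The $e^2$-torsion of $H(\F_q)$ is the reduction of $\Lambda$, which is killed by $e$. It follows that $eH(\F_q)$ has order prime to $e$. This group contains the reduction of $e(R_e-ct_1)=R-t$. If $m$ is divisible by the order of $eH(\F_q)$ and $m\equiv1\pmod e$, then $mR\equiv t\pmod\PP$.
\end{proof}

The following two Lemmas will produce zeros of $u$ modulo primes.

\begin{lem}\label{energy}
Let $u$ be independent with roots in $L$. Let $I$ be a cycle of $\sigma$ on the indexes, of length $m\in\{5,7,9\}$. Let $\Theta\in\Z[X]$ satisfy $\gcd(\Theta,X^m-1)=X-1$, and put
$$F_I(P)=\sum_{i\in I}c_i\,\alpha_i^{P\Theta}\,.$$
Let $P,P'$ run over the $C^{m-1}$ polynomials of degree at most $m-2$ with coefficients in $\{0,\dots,C-1\}$. Then $F_I(P)=F_I(P')$ holds for $O(C^{m-1})$ pairs $(P,P')$.
\end{lem}
\begin{proof}
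Write $z_i=\alpha_i^{P\Theta}$ and $z_i'=\alpha_i^{P'\Theta}$. If a polynomial $U$ is divisible by $X-1$ and $i\in I$, then by independence $\alpha_i^U=1$ holds exactly when $X^m-1$ divides $U$. So the homomorphism $P\mapsto z_i$ is injective on polynomials of degree at most $m-2$. Similarly, if $j=\sigma^d(i)\neq i$, then the kernel of $P\mapsto z_j/z_i=\alpha_i^{(X^d-1)P\Theta}$ has rank $\gcd(d,m)-1\leq2$.

Split the relation $\sum c_iz_i-\sum c_iz_i'=0$ into minimal vanishing subsums. By the theorem on unit equations \cite{Evertse}, the ratio of two terms in such a subsum lies in a finite set which does not depend on $C$. If some subsum involves both a $z_i$ and a $z'_j$, then $P'$ determines $P$ up to $O(1)$ choices. Otherwise some $z_j/z_i$ with $i\neq j$ lies in a fixed finite set, and the same holds for $z'$. This leaves $O(C^2)$ choices for each of $P$ and $P'$, and $4\leq m-1$.
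\end{proof}

\begin{lem}\label{fourier}
Let $a,\xi_1,\xi_2,\xi_3$ be independent random variables, where $a$ is uniform in $\{0,\dots,A-1\}$ and the $\xi_s$ take values in $\F_q$. Put $\kappa_s=\sum_{y\in\F_q}\Pr(\xi_s=y)^2$. Let $\theta_1,\theta_2,\theta_3\in\F_q^\times$, and suppose that $\theta=\theta_3/\theta_1$ has order at least $A$. Then for every function $g$ with values in $\F_q$ we have
$$\Big|\,q\cdot\Pr\Big(g(a)+\sum_{s=1}^3\theta_s^a\xi_s=0\Big)-1\Big|\leq\big(q^3\kappa_1\kappa_2\kappa_3/A\big)^{1/2}.$$
\end{lem}
\begin{proof}
Fix a non-trivial additive character $\psi$ and put $\phi_s(t)=\mathbb E\,\psi(t\xi_s)$. By Parseval's identity, $\sum_t|\phi_s(t)|^2=q\kappa_s$. By orthogonality, the left hand side is at most
$\sum_{t\neq0}\mathbb E_a\prod_s|\phi_s(t\theta_s^a)|$.
By the Cauchy--Schwarz inequality and a change of the variable $t$, the square of this sum is at most
$$q\kappa_2\cdot\sum_{t\neq0}|\phi_1(t)|^2\;\mathbb E_a|\phi_3(t\theta^a)|^2\,.$$
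For $t\neq0$ the $A$ elements $t\theta^a$ are distinct, so $\mathbb E_a|\phi_3(t\theta^a)|^2\leq q\kappa_3/A$.
\end{proof}

The last Lemma is needed only for the conditional results. Its proof follows \cite[Sections 5--7]{Jar}.

\begin{lem}\label{powers}
Let $(\gamma_n)$ be an independent sequence of order at least $2$ over a number field $K'$. Let $N\geq1$ and $\delta>0$. There is a finite set $J$ of integers such that, for all primes of $K'$ outside a set of upper density at most $\delta$, some $\gamma_n$ with $n\in J$ reduces to a non-zero $N$-th power.
\end{lem}
\begin{proof}
By the Skolem--Mahler--Lech theorem, only finitely many $\gamma_n$ vanish. Let $\ell$ be a rational prime. On no arithmetic progression is $\gamma$ the $\ell$-th power of a linear recurrence. Indeed, after refining the progression, all the roots involved generate a torsion-free group $\Gamma$. The recurrences with roots in $\Gamma$ form the ring $\bar K[n][\Gamma]$, in which $\gamma$ is a squarefree non-unit, because it defines the pull-back of a hyperplane under a smooth surjective map. By Zannier's theorem \cite{Zannier}, a linear recurrence whose terms are all $\ell$-th powers in one number field is the $\ell$-th power of a linear recurrence. Therefore on every progression the $\gamma_n$ represent infinitely many classes modulo $\ell$-th powers.

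Let $\Sigma$ be a finite set of primes of $K'$ which contains the divisors of $N$ and outside which the roots and the coefficients of $\gamma$ are units. By the above, every progression contains an $n$ such that $\ell\nmid v_{\mathfrak q}(\gamma_n)$ for some $\mathfrak q\notin\Sigma$. By periodicity this valuation keeps the same value on a subprogression. So we can find one $n$ for which such a prime $\mathfrak q$ exists for each $\ell\mid N$. Add the prime divisors of $\gamma_n$ to $\Sigma$ and repeat, obtaining $n_1,\dots,n_M$.

Let $h\mid N$. The chosen primes $\mathfrak q$ are unramified in $K'(\zeta_h)$. Looking at their valuations, starting from $n_M$, we see that the $h$-th roots of $\gamma_{n_1},\dots,\gamma_{n_M}$ generate an extension of $K'(\zeta_h)$ of degree $h^M$. A prime of $K'$ of norm $q$ with $\gcd(N,q-1)=h$ splits in $K'(\zeta_h)$, and in its residue field the $N$-th powers are the $h$-th powers. By Chebotarev's theorem, those primes for which no $\gamma_{n_j}$ is an $h$-th power have upper density at most $(1-1/h)^M$. Sum over $h$ and take $M$ large.
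\end{proof}

\section{Proof of the results}

We prove a statement which is more general and more precise than Theorem~\ref{geom}. Let $u$ be independent of order $k\geq3$, with roots in a finite Galois extension $L$ of $K$. We call $\sigma\in\Gal(L/K)$ \emph{admissible} in the following two cases:
\begin{enumerate}
\item[(a)] $\sigma$ acts on the roots with four cycles of lengths $2,5,7,9$, and fixes the remaining roots;
\item[(b)] $\sigma$ fixes one root and permutes the others cyclically, and GRH holds.
\end{enumerate}

\begin{thm}\label{general}
Let $u$ be independent of order $k\geq3$, and suppose that an admissible $\sigma$ exists. Let $G$ be the product of an abelian variety and a torus over $K$, let $Q\in G(K)$, and let $Z\subseteq G$ be closed and defined over $K$. Let $\mathbf H$ be the Zariski closure of the group generated by $(\alpha,Q)$. If $\mathbf H\cap(D\times G)$ is not contained in $T\times Z$, then the primes $\p$ for which there is $n\geq0$ with
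$$u_n\equiv0\pmod\p\qquad\text{and}\qquad (nQ\bmod\p)\notin(Z\bmod\p)$$
have positive lower density.
\end{thm}

By Lemma~\ref{generic}, this implies Theorem~\ref{geom}.

\begin{exa}
The characteristic polynomial need not be irreducible. Let $s$ be a non-zero integer sequence with $s_{n+23}=s_{n+1}+s_n$. Its roots are units, so $u_n=s_n+2^n+3^n$ is independent, and (a) applies. Some hypothesis on $u$ is necessary in Theorem~\ref{main}, as the pair $u_n=(2^n-1)^2$, $v_n=2^n-1$ shows.
\end{exa}

The core of the proof is the following density statement.

\begin{prop}\label{dense}
Let $u$ be independent of order $k\geq3$ and let $\sigma\in\Gal(L/K)$ be admissible. Let $V\in L[z_1,\dots,z_k]$ be homogeneous and not divisible by $F$. Then for almost all $\PP\in\mathcal P(L,\sigma)$ there is $n\geq0$ such that
$$u_n\equiv0\pmod\PP\qquad\text{and}\qquad V(\alpha_1^n,\dots,\alpha_k^n)\not\equiv0\pmod\PP\,.$$
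\end{prop}

\begin{proof}
By \eqref{frob} and periodicity, it suffices to find $P\in\Z[X]$ such that the point $z=(\alpha_1^P,\dots,\alpha_k^P)$ satisfies $F(z)\equiv0$ and $V(z)\not\equiv0$ modulo $\PP$.

\medskip
\noindent\emph{Step 1. Elimination of one variable.}
In case (a), let $\{1,2\}$ be the cycle of length $2$, and write $z\ast y=(z_1y,\,z_2/y,\,z_3,\dots,z_k)$. The substitution $z\mapsto z\ast y$ is an automorphism of $L[z,y^{\pm1}]$. So the polynomial
\begin{equation}\label{quad}
yF(z\ast y)=c_1z_1y^2+(c_3z_3+\dots+c_kz_k)\,y+c_2z_2
\end{equation}
is irreducible and does not divide $y^{\deg V}V(z\ast y)$. Let $\Delta(z)$ be the resultant of these two polynomials with respect to $y$. It is non-zero and homogeneous, and it lies in the ideal that they generate.

In case (b), let $1$ be the fixed index. Let $\Delta(z_2,\dots,z_k)$ be the polynomial obtained from $V$ by substituting $z_1=-\sum_{i\geq2}c_iz_i/c_1$. It is non-zero and homogeneous, and it lies in the ideal $(F,V)$.

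In both cases we may assume that
\begin{equation}\label{nonzero}
\Delta(z)\neq0\quad\text{whenever all $z_i$ lie in the group generated by $\alpha_1,\dots,\alpha_k$.}
\end{equation}
Indeed, distinct monomials of the same degree take distinct values at $(\alpha_i)$, so $\Delta(\alpha_1^{n_0},\dots,\alpha_k^{n_0})\neq0$ for some $n_0\geq0$. Choose a prime of $L$ at which this number and the $\alpha_i$ are units and the coefficients of $\Delta$ are integral. Let $e+1$ be its norm, so that every $\alpha_i^e$ is congruent to $1$. Replace $u_n$ by $u_{n_0+en}$, and substitute $\alpha_i^{n_0}z_i$ for $z_i$ in $F$, $V$ and $\Delta$. Then \eqref{nonzero} holds, and it suffices to prove the Proposition for the new data.

\medskip
\noindent\emph{Step 2. A family of points in case (a).}
Let $I_0,I_1,I_2,I_3$ be the cycles, of lengths $m_0=2$, $m_1=5$, $m_2=7$, $m_3=9$. The polynomials $\Psi_s=(X^{m_s}-1)/(X-1)$ are pairwise coprime. Put
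$$\Psi=\Psi_0\Psi_1\Psi_2\Psi_3\,,\qquad \Theta_s=(X-1)\Psi/\Psi_s\,.$$
Then $\gcd(\Theta_s,X^{m_s}-1)=X-1$, and $\alpha_i^{\Theta_s}=1$ for $i\notin I_s$. For $i\in I_s$, the number
$$\theta_s=\alpha_i^{\Psi}=\Big(\prod_{j\in I_s}\alpha_j\Big)^{630/m_s}$$
does not depend on $i$ and is fixed by $\sigma$. Since $\Psi_s(-1)=1$ for $s\geq1$, we have $\alpha_1^{\Theta_0}=\eta$ and $\alpha_2^{\Theta_0}=\eta^{-1}$, where $\eta=\alpha_2/\alpha_1$. By independence, neither $\eta$ nor $\theta_3/\theta_1$ is a root of unity.

Let $x$ be large, and set
$$A=\lceil x^{0.47}\rceil\,,\qquad B=\lceil x^{0.49}\rceil\,,\qquad C_s=\lceil x^{1/m_s}\rceil\quad(s=1,2,3)\,.$$
Choose, uniformly and independently, integers $0\leq a<A$ and $0\leq b<B$, and polynomials $P_s$ of degree at most $m_s-2$ with coefficients in $\{0,\dots,C_s-1\}$. Let $z=(\alpha_i^P)$, where
$$P=a\Psi+b\Theta_0+P_1\Theta_1+P_2\Theta_2+P_3\Theta_3\,.$$
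Let $z'$ be the point obtained by replacing $b$ with $0$, so that $z=z'\ast\eta^b$. With the notation of Lemma~\ref{energy}, applied with $\Theta=\Theta_s$, we have
\begin{equation}\label{split}
F(z)=g(a,b)+\sum_{s=1}^3\theta_s^a\,F_{I_s}(P_s)\,,
\end{equation}
where $g(a,b)$ collects the terms with index outside $I_1\cup I_2\cup I_3$. The numbers $g(a,b)$, $\theta_s$ and $F_{I_s}(P_s)$ are fixed by $\sigma$. So their reductions modulo $\PP\in\mathcal P(L,\sigma)$ lie in $\F_q$.

\medskip
\noindent\emph{Step 3. Discarding few primes.}
Let $\varepsilon=0.001$. Consider the $O(x)$ primes $\PP\in\mathcal P(L,\sigma)$ with $x<q\leq2x$. Let $\kappa_s(\PP)$ be the probability that $F_{I_s}(P_s)\equiv F_{I_s}(P_s')\pmod\PP$, for two independent choices $P_s,P_s'$. We claim that all but $O(x^{1-\varepsilon})$ of these primes satisfy:
\begin{enumerate}
\item[(i)] $\theta_3/\theta_1$ has order at least $A$, and $\eta$ has order at least $B$, modulo $\PP$;
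\item[(ii)] $\kappa_s(\PP)\leq x^{1/m_s-1+\varepsilon}$ for $s=1,2,3$;
\item[(iii)] $\Pr\big(\Delta(z')\equiv0\bmod\PP\big)\leq x^{-0.53+\varepsilon}$.
\end{enumerate}
By Lemma~\ref{height}, condition (i) fails for $O(x^{0.98})$ primes. By Lemma~\ref{energy}, the difference $F_{I_s}(P_s)-F_{I_s}(P'_s)$ is zero with probability $O(C_s^{1-m_s})$. When it is non-zero it has height $O(C_s)$, so it vanishes modulo $O(C_s)$ primes. Therefore
$$\sum_\PP\kappa_s(\PP)\ll xC_s^{1-m_s}+C_s\ll x^{1/m_s}\,,$$
which proves the claim for (ii). Finally, $\Delta(z')$ is never zero by \eqref{nonzero}. It has height $O(A)$, because $z'$ does not involve $b$. So the probabilities in (iii) have sum $O(x^{0.47})$ over all $\PP$, and the claim follows.

\medskip
\noindent\emph{Step 4. Conclusion in case (a).}
Let $\PP$ satisfy (i), (ii) and (iii). For each $b$, apply Lemma~\ref{fourier} to the reduction of \eqref{split}. Since $\frac15+\frac17+\frac19<0.454$, we have
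$$q^3\kappa_1\kappa_2\kappa_3/A\leq 8x^{0.454+3\varepsilon-0.47}=8x^{-0.013}\,.$$
Hence, for $x$ large,
\begin{equation}\label{lower}
\Pr\big(F(z)\equiv0\big)\geq\frac1{2q}\geq\frac1{4x}\,.
\end{equation}
On the other hand, $F(z)\equiv V(z)\equiv0$ implies $\Delta(z')\equiv0$ by Step 1. For a given $z'$, the congruence $F(z'\ast\eta^b)\equiv0$ holds for at most two values of $b$, by \eqref{quad} and (i). So (iii) gives
$$\Pr\big(F(z)\equiv V(z)\equiv0\big)\leq\frac2B\,x^{-0.53+\varepsilon}\leq 2x^{-1.019}\,.$$
For $x$ large this is smaller than \eqref{lower}, so some $z$ satisfies $F(z)\equiv0$ and $V(z)\not\equiv0$. Summing over dyadic intervals, there are $O(x^{1-\varepsilon})$ exceptional primes with $q\leq x$.

\medskip
\noindent\emph{Step 5. Case (b).}
Let $K'$ be the fixed field of $\sigma$. Put $\nu=\alpha_2\cdots\alpha_k$ and $\rho_i=\sigma(\alpha_i)/\alpha_i$, and set
$$\theta=\alpha_1^{k-1}/\nu\,,\qquad\gamma_n=-\sum_{i\geq2}(c_i/c_1)\,\rho_i^n\,.$$
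These numbers lie in $K'$, and $\theta$ is not a root of unity. The multiplicative relations among $\rho_2,\dots,\rho_k$ are generated by $\prod\rho_i=1$. So $(\gamma_n)$ is independent of order $k-1\geq2$. For $P=a(1+X+\dots+X^{k-2})+n(X-1)$ and $z=(\alpha_i^P)$ we find
$$F(z)=c_1\nu^a(\theta^a-\gamma_n)\,,\qquad\Delta(z)=\nu^{a\deg\Delta}\,\Delta(\rho_2^n,\dots,\rho_k^n)\,.$$
For fixed $n$, the last factor is non-zero by \eqref{nonzero}, so it is a unit at all but finitely many primes. At any of the remaining primes, if $\gamma_n$ is congruent to a power $\theta^a$, then $F(z)\equiv0$ and $V(z)\not\equiv0$.

Under GRH, the upper density of the primes of $K'$ at which $\theta$ generates a subgroup of index greater than $C$ tends to $0$ as $C\to\infty$ (\cite{Lenstra}; see \cite[Lemma 3.2]{Jar}). Given $\delta>0$, choose $C$ such that this upper density is at most $\delta$, and put $N=C!$. At the other primes, every non-zero $N$-th power is a power of $\theta$. By Lemma~\ref{powers}, the primes of $K'$ below the exceptional $\PP$ then have upper density at most $2\delta$. They have the same norms as the primes of $K$ below them, and $\delta$ is arbitrary.
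\end{proof}

\medskip
\noindent\textit{Proof of Theorem~\ref{general}.}
\emph{Step 1.} We write the group law of $T\times G$ additively. Let $H$ be the identity component of $\mathbf H$, and let $h$ be the number of components. The point $R=h(\alpha,Q)$ generates a dense subgroup of $H$. The group $H$ is the product of an abelian variety and a torus, because it is a connected subgroup of such a product. By assumption, some component $r(\alpha,Q)+H$ with $r\geq0$ has a point in $D\times G$ which is not in $T\times Z$. Put
$$W=\{y\in H:\ r(\alpha,Q)+y\in T\times Z\}\,.$$
Replace $u_n$ by $u_{r+hn}$, and change $\alpha$ and $D$ accordingly. The projection $\pi:H\to T$ is then surjective, $\pi(R)=\alpha$, and $\pi^{-1}(D)\not\subseteq W$. We must find primes for which there is $n$ with $u_n\equiv0$ and with $nR$ outside the reduction of $W$.

\medskip
\noindent\emph{Step 2.} Let $S$ be the identity component of the kernel of $\pi$, and let
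$$W_S=\bigcap_{s\in S(\bar K)}(W-s)\,.$$
This is the preimage of a closed subset $W'$ of $H/S$. The map $H/S\to T$ is an isogeny, so $\pi(W_S)$ is closed. We claim that $\pi(W_S)$ does not contain $D$.

The preimage $D'$ of $D$ in $H/S$ is geometrically irreducible. Indeed, for a suitable $N$ the $N$-th power map of $T$ factors through $H/S$. So $D'$ is an image of the Fermat hypersurface $\sum c_iz_i^N=0$, which is irreducible because $k\geq3$. If $\pi(W_S)$ contained $D$, then $W'\cap D'$ would have the same dimension as $D'$. We would get $D'\subseteq W'$ and hence $\pi^{-1}(D)\subseteq W$, which is false. This proves the claim.

Thus there is a homogeneous polynomial $V$ which vanishes on $\pi(W_S)$ and is not divisible by $F$. Enlarging $L$ and extending $\sigma$, we may assume that its coefficients lie in $L$.

\medskip
\noindent\emph{Step 3.} We construct points $t_0=0,t_1,t_2,\dots$ of $S$. Put $W_i=\bigcap_{j\leq i}(W-t_j)$. If $W_i\neq W_S$, then
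$$Y=\{s\in S:\ W_i+s\subseteq W\}$$
is a proper closed subset of $S$. Let $t_{i+1}\notin Y$ be the point given by Lemma~\ref{kummer}, and replace $(L,\sigma)$ by $(L',\sigma')$. Then $W_{i+1}$ is strictly smaller than $W_i$. Since $H$ is noetherian, we reach an index $i$ with $W_i=W_S$. The final $\sigma$ is still admissible, as its action on the roots has not changed. For all but finitely many $\PP\in\mathcal P(L,\sigma)$ there are integers $e_j\geq0$ such that
$$t_j\equiv e_jR\pmod\PP\qquad\text{for }0\leq j\leq i\,.$$

\noindent\emph{Step 4.} By Proposition~\ref{dense}, for almost all $\PP\in\mathcal P(L,\sigma)$ there is $n\geq0$ with $u_n\equiv0$ and $V(\alpha_1^n,\dots,\alpha_k^n)\not\equiv0$. Then $nR$ does not reduce into $W_i$. So for some $j$ the point $nR+t_j\equiv(n+e_j)R$ does not reduce into $W$. Since $\pi(t_j)$ is trivial, the numbers $\alpha_1^{e_j},\dots,\alpha_k^{e_j}$ are all congruent modulo $\PP$. Hence
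$$u_{n+e_j}\equiv\alpha_1^{e_j}u_n\equiv0\pmod\PP\,.$$
The integer $n+e_j$ is therefore as required for the prime $\p$ below $\PP$, and these primes have positive density. \hfill$\square$

\bigskip
\noindent\textit{Proof of Theorem~\ref{main}.}
Write $v_n=\sum_jn^jv_n^{(j)}$, where the $v^{(j)}$ are recurrences over $K$ with simple roots. For all but finitely many $\p$, the reductions of $u$ and of the $v^{(j)}$ have a common period prime to the residue characteristic $p$. If $u_n\equiv0$, then adding multiples of this period to $n$ shows that the polynomial $\sum_jv_n^{(j)}X^j$ vanishes on $\F_p$. For $p$ large, all its coefficients vanish. So each $v^{(j)}$ satisfies the hypothesis, and we may assume that $v_n=\sum_{j=1}^ld_j\beta_j^n$.

Let $E'=K[X]/\big(\prod_j(X-\beta_j)\big)$. Apply Theorem~\ref{geom} to $G=\Res_{E'/K}\Gm$, the point $Q=(\beta_1,\dots,\beta_l)$ and the hyperplane $Z:\sum d_jy_j=0$. Let $\mathbf H'$ be the Zariski closure over $\bar K$ of the group generated by $(\alpha_1,\dots,\alpha_k,\beta_1,\dots,\beta_l)$ in $\Gm^{k+l}$. It maps onto $\mathbf H$, so the function $\sum d_jy_j$ vanishes at all the zeros of $F$ in $\mathbf H'$. The surjective homomorphism $\mathbf H'\to T$ is smooth, and $D$ is smooth, so $F$ generates a radical ideal. Hence $\sum d_jy_j=F\cdot\omega$ for a regular function $\omega$ on $\mathbf H'$.

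Evaluating at the powers of the generator gives $v_n=u_nw_n$, where $w$ is a linear recurrence over $\bar K$. Every Galois conjugate of $w$ agrees with $w$ except at the finitely many zeros of $u$, so it equals $w$. Thus $w$ is defined over $K$. \hfill$\square$

\bigskip
\noindent\textit{Proof of Corollary~\ref{unicity}.}
By Theorem~\ref{main} we have $v=uw$ and $u=vw'$ for linear recurrences $w,w'$ over $K$. Choose $N\geq2$ such that the $N$-th powers of all the roots involved generate a torsion-free group $\Gamma$. On each residue class modulo $N$, the sequence $w$ is a unit of the domain $\bar K[n][\Gamma]$. So $w_{Nn}=c\,\xi^n$ and $w_{Nn+1}=c'\,\xi'^{\,n}$, where $c,c'\in K^\times$ and $\xi,\xi'\in\Gamma$.

Write $v_n=\sum d_i\beta_i^n$. The first identity shows that $u$ and $v$ have the same order and that, after renumbering, $\beta_i^N=\xi\alpha_i^N$ and $d_i=cc_i$. By the second identity, multiplication by $\xi/\xi'$ permutes the $\alpha_i^N$. So $\xi/\xi'$ is a root of unity, which forces $\xi'=\xi$. Comparing coefficients in the second identity now gives $d_i\beta_i=c'c_i\alpha_i$. Hence $\beta_i=r\alpha_i$ for all $i$, with $r=c'/c$, and $v_n=c\,r^nu_n$. \hfill$\square$

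\begin{thebibliography}{99}
\bibitem{BBS} D. Barsky, J.-P. B\'ezivin and A. Schinzel, \emph{Une caract\'erisation arithm\'etique de suites r\'ecurrentes lin\'eaires}, J. Reine Angew. Math. 494 (1998).
\bibitem{Bertrand} D. Bertrand, \emph{Galois representations and transcendental numbers}, in: New advances in transcendence theory, Cambridge Univ. Press, 1988.
\bibitem{CS} C. Corrales-Rodrig\'a\~nez and R. Schoof, \emph{The support problem and its elliptic analogue}, J. Number Theory 64 (1997).
\bibitem{CN} P. Corvaja and J. Noguchi, \emph{A new unicity theorem and Erd\H{o}s' problem for polarized semi-abelian varieties}, Math. Ann. 353 (2012); arXiv:0907.5066.
\bibitem{CZ} P. Corvaja and U. Zannier, \emph{Finiteness of integral values for the ratio of two linear recurrences}, Invent. Math. 149 (2002).
\bibitem{Evertse} J.-H. Evertse, \emph{On sums of $S$-units and linear recurrences}, Compositio Math. 53 (1984).
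\bibitem{Jar} O. J\"arviniemi, \emph{Positive lower density for prime divisors of generic linear recurrences}, arXiv:2102.04042.
\bibitem{Larsen} M. Larsen, \emph{The support problem for abelian varieties}, J. Number Theory 101 (2003).
\bibitem{Lenstra} H. W. Lenstra, Jr., \emph{On Artin's conjecture and Euclid's algorithm in global fields}, Invent. Math. 42 (1977).
\bibitem{Matthews} C. R. Matthews, \emph{Counting points modulo $p$ for some finitely generated subgroups of algebraic groups}, Bull. London Math. Soc. 14 (1982).
\bibitem{Osada} H. Osada, \emph{The Galois groups of the polynomials $X^n+aX^l+b$}, J. Number Theory 25 (1987).
\bibitem{Per1} A. Perucca, \emph{Two variants of the support problem for products of abelian varieties and tori}, J. Number Theory 129 (2009).
\bibitem{Per2} A. Perucca, \emph{The multilinear support problem for products of abelian varieties and tori}, arXiv, March 2009.
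\bibitem{Pink} R. Pink, \emph{On the order of the reduction of a point on an abelian variety}, Math. Ann. 330 (2004).
\bibitem{vdP} A. J. van der Poorten, \emph{Solution de la conjecture de Pisot sur le quotient de Hadamard de deux fractions rationnelles}, C. R. Acad. Sci. Paris 306 (1988).
\bibitem{Roskam} H. Roskam, \emph{Prime divisors of linear recurrences and Artin's primitive root conjecture for number fields}, J. Th\'eor. Nombres Bordeaux 13 (2001).
\bibitem{Zannier} U. Zannier, \emph{A proof of Pisot's $d$-th root conjecture}, Ann. of Math. 151 (2000).
\end{thebibliography}

\end{document}
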